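\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{\textbf{Theorem}}
\newtheorem{lem}[equation]{\textbf{Lemma}}
\newtheorem{rem}[equation]{\textbf{Remark}}
\newtheorem{defn}[equation]{\textbf{Definition}}
\newtheorem{hyp}[equation]{\textbf{Hypothesis}}
\newtheorem{exe}[equation]{\textbf{Example}}

\DeclareMathOperator{\Div}{Div}
\newcommand{\rn}{{\mathbb{R}^n}}

\calclayout
\allowdisplaybreaks

\title[Bounded weak solutions without iteration]
{Bounded weak solutions to degenerate elliptic PDE with Orlicz data:
a proof without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A theorem of Cruz-Uribe and Rodney says that if a degenerate elliptic
operator supports a Sobolev inequality with gain $\sigma>1$, then
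non-negative subsolutions of its Dirichlet problem are bounded when the
data lie in the Orlicz space given by $t^{\sigma'}\log(e+t)^q$,
$q>\sigma'$. We give a short proof by duality, with no iteration, no
chain rule in degenerate Sobolev spaces, and no theory of Orlicz spaces.
The proof dispenses with one of their hypotheses and gives the range
$q>\sigma'-1$ that they conjectured. We also show that their logarithmic
``entropy bump'' refinement fails for the Laplacian, and we prove a sharp
substitute.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the $L^\infty$ estimate for weak
subsolutions of the Dirichlet problem
\begin{equation}\label{dp}
\left\{\begin{array}{rcll}
-\Div(Q\nabla u)&=&fv&\text{in }\Omega,\\
u&=&0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here and below $\Omega\subset\rn$, $n\geq3$, is a bounded domain, the
weight $v\in L^1(\Omega)$ is non-negative, and $Q$ is a symmetric,
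non-negative definite matrix function with locally integrable entries.
The remaining definitions are in Section~\ref{section:prelim}.

For uniformly elliptic $Q$ and $v=1$, it has long been known that
solutions are bounded if $f\in L^r(\Omega)$ with $r>\frac n2$
(see~\cite{St} and~\cite[Theorem~8.16]{GT}). Cianchi~\cite{Ci} used
rearrangements to sharpen this in the scale of Orlicz spaces. Cruz-Uribe
and Rodney~\cite{CR} obtained an Orlicz estimate for degenerate
operators, in which the role of ellipticity is played by the following
assumption.

\begin{hyp}\label{sobolev}
There are constants $\sigma>1$ and $C_0>0$ such that all
$\psi\in Lip_0(\Omega)$ satisfy
\begin{equation}\label{sob}
\left(\int_\Omega|\psi|^{2\sigma}v\,dx\right)^{\frac1{2\sigma}}
\leq C_0\left(\int_\Omega|\sqrt Q\,\nabla\psi|^2\,dx\right)^{\frac12}.
\end{equation}
\end{hyp}

Our aim is a simple proof of their main theorem, which we obtain in the
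following stronger form. We write $\sigma'=\sigma/(\sigma-1)$.

\begin{thm}\label{main0}
Assume Hypothesis~\ref{sobolev}, fix $q>\sigma'-1$, and put
$A(t)=t^{\sigma'}\log(e+t)^q$. If
$\mathbf u=(u,\nabla u)\in QH^1_0(v;\Omega)$ is a non-negative weak
subsolution of~\eqref{dp} with $f\in L^A(v;\Omega)$, then
\begin{equation}\label{b1}
\|u\|_{L^\infty(v;\Omega)}\leq C\|f\|_{L^A(v;\Omega)},
\end{equation}
where $C$ depends only on $\sigma$, $q$, $C_0$ and $v(\Omega)$.
\end{thm}

In~\cite[Theorem~1.7]{CR} this is proved for $q>\sigma'$, under the
additional assumption that $|Q|_{op}\leq kv$ a.e.\ for some constant $k$.
(All our references to~\cite{CR} are to the arXiv version dated
November~29, 2020.) The range $q>\sigma'-1$, which is Cianchi's range in
the uniformly elliptic case, is conjectured in~\cite[Remark~1.10]{CR},
and the question is recorded as open in~\cite{C,CMR}.

The proofs in~\cite{CR}, and in its extensions to the degenerate
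$p$-Laplacian~\cite{CMR,MR}, all use De Giorgi iteration. The simplest
one we know is due to MacDonald and Rodney~\cite{MR}, who choose the
levels adaptively; for the function $A$ above it again requires
$q>\sigma'$. Each of these proofs has three parts: a lemma showing that
truncations of $u$ belong to the degenerate Sobolev space, an estimate of
the data using H\"older's inequality with auxiliary Young functions, and
the analysis of a recursion for the level sets of $u$. None of the three
is needed here.

\begin{rem}
We derive Theorem~\ref{main0} from a bound with an explicit constant for
data in the Lorentz space $L^{\sigma',1}(v;\Omega)$: see
Lemma~\ref{lorentz}. Whether the theorem extends to Lorentz spaces was
asked in~\cite[Section~3]{C}.
\end{rem}

Our second result concerns a refinement of~\eqref{b1}. It is stated
in~\cite[Theorem~1.11]{CR}, as a generalization of a theorem of
Xu~\cite{X}, that for $q>\sigma'$,
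\begin{equation}\label{eqn:entropy}
\|u\|_{L^\infty(v;\Omega)}\leq C\|f\|_{L^{\sigma'}(v;\Omega)}
\left(1+\log\left(1+
\frac{\|f\|_{L^A(v;\Omega)}}{\|f\|_{L^{\sigma'}(v;\Omega)}}\right)\right).
\end{equation}
This inequality is false, as Example~\ref{example} shows. For Orlicz data
the logarithm must be replaced by a power. For the Lebesgue data
considered by Xu, a logarithmic bound does hold in the degenerate
setting.

\begin{thm}\label{main1}
Under the assumptions of Theorem~\ref{main0}, let $\theta=(\sigma'-1)/q$
and suppose that $\|f\|_{L^{\sigma'}(v;\Omega)}>0$. Then
\begin{equation}\label{eqn:power}
\|u\|_{L^\infty(v;\Omega)}\leq C\|f\|_{L^{\sigma'}(v;\Omega)}
\left(\frac{\|f\|_{L^A(v;\Omega)}}{\|f\|_{L^{\sigma'}(v;\Omega)}}
\right)^{\theta}.
\end{equation}
If moreover $f\in L^r(v;\Omega)$ with $\sigma'<r<\infty$, then
\begin{equation}\label{eqn:xu}
\|u\|_{L^\infty(v;\Omega)}\leq C\|f\|_{L^{\sigma'}(v;\Omega)}
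\left(1+\log\left(1+
\frac{\|f\|_{L^r(v;\Omega)}}{\|f\|_{L^{\sigma'}(v;\Omega)}}\right)
\right)^{\frac1\sigma}.
\end{equation}
The constants depend only on $\sigma$, $C_0$, $v(\Omega)$, and on $q$ or
$r$ respectively.
\end{thm}

\begin{exe}\label{example}
Let $\Omega=B(0,1)$, $Q=I$, $v=1$ and $\sigma'=\frac n2$, and let
$A(t)=t^{\frac n2}\log(e+t)^q$ with $q>0$. For each $N\geq1$ there is a
smooth, non-negative solution $u_N$ of~\eqref{dp}, with data $f_N$, such
that
\[
\|u_N\|_{L^\infty(\Omega)}\geq N,\qquad
\|f_N\|_{L^{\frac n2}(\Omega)}\approx N^{\frac2n},\qquad
\|f_N\|_{L^A(\Omega)}\lesssim N^{\frac{2(q+1)}n}.
\]
Consequently~\eqref{eqn:entropy} fails for every $q>0$,
inequality~\eqref{b1} fails for $q<\sigma'-1$, and the exponent $\theta$
in~\eqref{eqn:power} cannot be decreased.
\end{exe}

The failure of~\eqref{b1} for $q<\sigma'-1$ was already known:
see~\cite{Ci} and~\cite[Example~1.9]{CR}.

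\medskip

Our method is duality. We represent the average of $u$ over a set by an
averaged Green function $G$, and a single truncation shows that $G$ is in
weak $L^\sigma$, uniformly in the set. These ideas are classical. Duality
was used in this subject by Littman, Stampacchia and
Weinberger~\cite{LSW,St}. Averaged Green functions and their weak-type
bounds appear in Gr\"uter and Widman~\cite{GW} and, for a class of
degenerate operators, in Chanillo and Wheeden~\cite{CW}. The truncation
we use is the standard one for equations with $L^1$ data~\cite{B+}. What
we add is the observation that this scheme requires nothing
beyond~\eqref{sob}, and that every nonlinear operation in it can be
performed on Lipschitz functions, so that no calculus of degenerate weak
gradients is needed.

\medskip

Section~\ref{section:prelim} contains the definitions. We prove
Theorem~\ref{main0} in Section~\ref{section:main0}, and the reader
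interested only in that result may stop there. Theorem~\ref{main1} is
proved in Section~\ref{section:main1}, and Example~\ref{example} is
verified in Section~\ref{section:example}.

\section{Preliminaries}
\label{section:prelim}

We write $v(E)=\int_Ev\,dx$, and $\|\cdot\|_p$ for the norm of
$L^p(v;\Omega)$, the Lebesgue space of the measure $v\,dx$. The notation
$X\lesssim Y$ means that $X\leq CY$ with $C$ depending only on the fixed
parameters, and $X\approx Y$ means $X\lesssim Y\lesssim X$.

\subsection*{Orlicz spaces}
For $A(t)=t^{\sigma'}\log(e+t)^q$, $q>0$, the space $L^A(v;\Omega)$
consists of the measurable functions $f$ for which
\[
\|f\|_A=\|f\|_{L^A(v;\Omega)}
=\inf\Big\{\lambda>0:\int_\Omega A(|f|/\lambda)\,v\,dx\leq1\Big\}
\]
is finite. Since $A(t)\geq t^{\sigma'}$, we have
$\|f\|_{\sigma'}\leq\|f\|_A$. If $\|f\|_A=1$, then
$\int_\Omega A(|f|)v\,dx\leq1$ by monotone convergence.

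\subsection*{Degenerate Sobolev spaces and weak solutions}
Our definitions are those of~\cite{CR}. Let $Lip_0(\Omega)$ denote the
Lipschitz functions with compact support in $\Omega$. The space
$QH^1_0(v;\Omega)$ is the completion of $Lip_0(\Omega)$ in the norm
$\|\psi\|_2+\|\sqrt Q\,\nabla\psi\|_{L^2(\Omega)}$. The element given by
a Cauchy sequence $\{\psi_j\}$ is written as a pair
$\mathbf w=(w,\nabla w)$, where $\psi_j\to w$ in $L^2(v;\Omega)$ and
$\sqrt Q\,\nabla\psi_j\to\sqrt Q\,\nabla w$ in $L^2(\Omega)$. We do not
assume that $w$ determines $\nabla w$. A function $\psi\in Lip_0(\Omega)$
is identified with the pair formed by $\psi$ and its classical gradient.
Set
\[
\langle\mathbf u,\mathbf w\rangle=\int_\Omega\nabla u\cdot Q\nabla w\,dx,
\qquad
\|\mathbf w\|_Q=\langle\mathbf w,\mathbf w\rangle^{\frac12}.
\]
Applying~\eqref{sob} and Fatou's lemma along a subsequence of
$\{\psi_j\}$ that converges $v$-a.e., we get
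\begin{equation}\label{sob2}
\|w\|_{2\sigma}\leq C_0\|\mathbf w\|_Q,
\qquad\mathbf w\in QH^1_0(v;\Omega).
\end{equation}
Since $v(\Omega)<\infty$, this gives $\|w\|_2\lesssim\|\mathbf w\|_Q$.
Thus $\|\cdot\|_Q$ is equivalent to the original norm, and
$QH^1_0(v;\Omega)$ is a Hilbert space with inner product
$\langle\cdot,\cdot\rangle$, in which $Lip_0(\Omega)$ is dense.

\begin{defn}\label{weaksol}
We call $\mathbf u=(u,\nabla u)\in QH^1_0(v;\Omega)$ a weak subsolution
of~\eqref{dp} if
\[
\langle\psi,\mathbf u\rangle\leq\int_\Omega f\psi\,v\,dx
\qquad\text{for all non-negative }\psi\in Lip_0(\Omega).
\]
It is non-negative if $u\geq0$ $v$-a.e.
\end{defn}

\subsection*{Properties of Lipschitz functions}
If $\psi\in Lip_0(\Omega)$ and $t>0$, then $|\psi|$ and $\min(\psi,t)$
are in $Lip_0(\Omega)$. At almost every point
$\nabla|\psi|=\pm\nabla\psi$, while $\nabla\min(\psi,t)$ equals
$\nabla\psi$ or $0$ (see~\cite[Lemmas~7.6 and~7.7]{GT}). Hence
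\begin{equation}\label{eqn:lip}
\big\||\psi|\big\|_Q=\|\psi\|_Q,\qquad
\|\min(\psi,t)\|_Q^2=\langle\psi,\min(\psi,t)\rangle\leq\|\psi\|_Q^2.
\end{equation}

\section{Proof of Theorem~\ref{main0}}
\label{section:main0}

Let $d(s)=v(\{|f|>s\})$ be the distribution function of $f$.

\begin{lem}\label{lorentz}
Assume Hypothesis~\ref{sobolev}. If $\mathbf u$ is a weak subsolution
of~\eqref{dp} with $f\in L^{\sigma'}(v;\Omega)$, then
\begin{equation}\label{eqn:lorentz}
u\leq\sigma'C_0^2\int_0^\infty d(s)^{\frac1{\sigma'}}\,ds
\qquad v\text{-a.e.}
\end{equation}
\end{lem}

\begin{proof}
Fix a measurable set $E\subset\Omega$ with $v(E)>0$. By~\eqref{sob2} and
the Riesz representation theorem, there is
$\mathbf G=(G,\nabla G)\in QH^1_0(v;\Omega)$ such that
\begin{equation}\label{eqn:green}
\langle\mathbf G,\mathbf w\rangle=\frac1{v(E)}\int_Ew\,v\,dx
\qquad\text{for all }\mathbf w\in QH^1_0(v;\Omega).
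\end{equation}
Choose $g_j\in Lip_0(\Omega)$ with $\|g_j-\mathbf G\|_Q\to0$. We may take
$g_j\geq0$, because by~\eqref{eqn:lip} the quantity
\[
\|g_j-\mathbf G\|_Q^2
=\|g_j\|_Q^2-\frac2{v(E)}\int_Eg_j\,v\,dx+\|\mathbf G\|_Q^2
\]
does not increase when $g_j$ is replaced by $|g_j|$. By~\eqref{sob2},
$g_j\to G$ in $L^{2\sigma}(v;\Omega)$, and so also in
$L^{\sigma}(v;\Omega)$. Hence $G\geq0$ $v$-a.e., and
Definition~\ref{weaksol} gives
\begin{equation}\label{eqn:dual}
\frac1{v(E)}\int_Eu\,v\,dx
=\lim_{j\to\infty}\langle g_j,\mathbf u\rangle
\leq\lim_{j\to\infty}\int_\Omega|f|g_j\,v\,dx
=\int_\Omega|f|G\,v\,dx.
\end{equation}

To estimate $G$, fix $t>0$ and let $\psi_j=\min(g_j,t)$.
By~\eqref{eqn:lip} and~\eqref{eqn:green},
\[
\|\psi_j\|_Q^2
=\langle\mathbf G,\psi_j\rangle+\langle g_j-\mathbf G,\psi_j\rangle
\leq t+\|g_j-\mathbf G\|_Q\|g_j\|_Q,
\]
and the last term tends to $0$. Since $|\psi_j-\min(G,t)|\leq|g_j-G|$,
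inequality~\eqref{sob} yields
\[
t^2\,v(\{G>t\})^{\frac1\sigma}\leq\|\min(G,t)\|_{2\sigma}^2
=\lim_{j\to\infty}\|\psi_j\|_{2\sigma}^2\leq C_0^2\,t.
\]
That is, $v(\{G>t\})\leq(C_0^2/t)^\sigma$. Therefore, by Tonelli's
theorem,
\begin{align*}
\int_\Omega|f|G\,v\,dx
&=\int_0^\infty\!\!\int_0^\infty v(\{|f|>s\}\cap\{G>t\})\,dt\,ds\\
&\leq\int_0^\infty\!\!\int_0^\infty
\min\big(d(s),(C_0^2/t)^\sigma\big)\,dt\,ds
=\sigma'C_0^2\int_0^\infty d(s)^{\frac1{\sigma'}}\,ds;
\end{align*}
when $d(s)>0$, the inner integral is computed by splitting it at
$t=C_0^2d(s)^{-1/\sigma}$. Call the right-hand side $M$.
By~\eqref{eqn:dual}, the average of $u$ over every set of positive
$v$-measure is at most $M$, and so $v(\{u>M\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main0}]
By Lemma~\ref{lorentz} it suffices to show that
$\int_0^\infty d(s)^{1/\sigma'}\,ds\lesssim\|f\|_A$. Both sides are
homogeneous in $f$, so we may assume that $\|f\|_A=1$. Since
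$A(s)/s\leq A'(s)$,
\[
\int_0^\infty d(s)\frac{A(s)}s\,ds\leq\int_0^\infty d(s)A'(s)\,ds
=\int_\Omega A(|f|)\,v\,dx\leq1.
\]
Let $\beta=q(\sigma-1)$. Since $(\sigma-1)(\sigma'-1)=1$, we have
$\beta>1$ and $(s/A(s))^{\sigma-1}=s^{-1}\log(e+s)^{-\beta}$. By
H\"older's inequality, for every $R\geq e$,
\begin{equation}\label{eqn:tail}
\begin{split}
\int_R^\infty d(s)^{\frac1{\sigma'}}\,ds
&\leq\left(\int_R^\infty d(s)\frac{A(s)}s\,ds\right)^{\frac1{\sigma'}}
\left(\int_R^\infty\frac{ds}{s\log(s)^\beta}\right)^{\frac1\sigma}\\
&\leq\left(\frac{\log(R)^{1-\beta}}{\beta-1}\right)^{\frac1\sigma}.
\end{split}
\end{equation}
Take $R=e$, and use $d(s)\leq v(\Omega)$ for $s<e$. This
proves~\eqref{b1} with
\[
C=\sigma'C_0^2\Big(e\,v(\Omega)^{\frac1{\sigma'}}
+(\beta-1)^{-\frac1\sigma}\Big).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main1}}
\label{section:main1}

We split the integral in~\eqref{eqn:lorentz} and choose the splitting
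point, as is usual for inequalities of Brezis--Wainger type~\cite{BW}.
Let $m=\|f\|_{\sigma'}$ and $R\geq m$. Since
$\int_0^\infty d(s)s^{\sigma'-1}\,ds=m^{\sigma'}/\sigma'$, H\"older's
inequality gives
\[
\int_m^Rd(s)^{\frac1{\sigma'}}\,ds
\leq\left(\int_m^Rd(s)s^{\sigma'-1}\,ds\right)^{\frac1{\sigma'}}
\left(\int_m^R\frac{ds}s\right)^{\frac1\sigma}
\leq m\log(R/m)^{\frac1\sigma}.
\]
Using $d(s)\leq v(\Omega)$ for $s<m$, we get from Lemma~\ref{lorentz}
that
\begin{equation}\label{eqn:split}
\|u\|_\infty\lesssim m+m\log(R/m)^{\frac1\sigma}
+\int_R^\infty d(s)^{\frac1{\sigma'}}\,ds.
\end{equation}

To prove~\eqref{eqn:power}, multiply $\mathbf u$ and $f$ by a positive
constant so that $\|f\|_A=1$; then $0<m\leq1$. Let
$N=m^{-\sigma\theta}\geq1$ and $R=e^N$. We have
\[
\log(R/m)=N+\frac{\log N}{\sigma\theta}\lesssim N.
\]
Since $\theta=1/\beta$, inequalities~\eqref{eqn:tail}
and~\eqref{eqn:split} give
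\[
\|u\|_\infty\lesssim mN^{\frac1\sigma}+N^{\frac{1-\beta}\sigma}
=2m^{1-\theta},
\]
which is~\eqref{eqn:power}.

To prove~\eqref{eqn:xu}, normalize instead so that $m=1$. Let
$a=r/\sigma'>1$ and $R=(1+\|f\|_r)^{a/(a-1)}$. By Chebyshev's
inequality, $d(s)^{1/\sigma'}\leq(\|f\|_r/s)^a$, so the integral
in~\eqref{eqn:split} is at most
\[
\frac{\|f\|_r^a\,R^{1-a}}{a-1}\leq\frac1{a-1}.
\]
Hence $\|u\|_\infty\lesssim1+\log(1+\|f\|_r)^{1/\sigma}$,
and~\eqref{eqn:xu} follows. \qed

\section{The exponents are sharp}
\label{section:example}

We now verify Example~\ref{example}. In its setting,
Hypothesis~\ref{sobolev} is the classical Sobolev inequality with
$\sigma=\frac n{n-2}$, and the extra assumption $|Q|_{op}\leq kv$
of~\cite{CR} holds as well. Given $N\geq1$, let $\delta=e^{-N}$ and
\[
u_N(x)=\frac12\log\frac{1+\delta^2}{|x|^2+\delta^2},\qquad
f_N(x)=-\Delta u_N(x)=\frac{(n-2)|x|^2+n\delta^2}{(|x|^2+\delta^2)^2}.
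\]
The function $u_N$ is smooth and non-negative on the closed unit ball and
vanishes on its boundary, so it is a weak solution of~\eqref{dp}.
Moreover, $\|u_N\|_\infty=u_N(0)\geq N$.

Since $f_N(x)\approx\max(|x|,\delta)^{-2}$, integration in polar
coordinates gives
\[
\|f_N\|_{n/2}^{n/2}\approx1+\int_\delta^1\frac{d\rho}\rho\approx N.
\]
Also $0\leq f_N\leq ne^{2N}$, so for $\lambda\geq1$,
\[
\int_\Omega A(f_N/\lambda)\,dx
\leq\lambda^{-\frac n2}\log(e+ne^{2N})^q\,\|f_N\|_{n/2}^{n/2}
\lesssim\lambda^{-\frac n2}N^{q+1}.
\]
Therefore $\|f_N\|_A\lesssim N^{2(q+1)/n}$.

Now let $N\to\infty$. The right-hand side of~\eqref{eqn:entropy} is
$O(N^{2/n}\log N)$, which is $o(N)$ because $n\geq3$;
so~\eqref{eqn:entropy} fails. If $q<\frac n2-1$, then $\|f_N\|_A=o(N)$,
so~\eqref{b1} fails. Finally, if~\eqref{eqn:power} holds with an exponent
$\tau\geq0$ in place of $\theta$, then $N\lesssim N^{2(1+q\tau)/n}$, and
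this forces $\tau\geq(\frac n2-1)/q=\theta$.

\end{document}
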